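\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[top=3cm,bottom=3cm,right=2.5cm,left=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ubdim}{\overline{\dim}_B}
\DeclareMathOperator{\hdim}{\dim_H}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\title{Elementary $L^q$ flattening and non-homogeneous slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

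\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Shmerkin and Usuki, which computes the $L^q$ dimensions of convolutions of non-homogeneous self-similar measures under a Diophantine condition and yields a Furstenberg slicing bound. The original proof depends on an inverse theorem for the $L^q$ norms of convolutions. We replace it by a direct argument based on the case of equality in H\"older's inequality, with no input from additive combinatorics, entropy or ergodic theory. The same proof covers projections and slices of planar self-similar sets.
\end{abstract}

\section{Introduction and main results}

\subsection{Slices of non-homogeneous self-similar sets}

Let $A$ and $B$ be closed subsets of the circle, invariant under multiplication by two multiplicatively independent integers. Furstenberg \cite{Fur70} conjectured that a line which is neither horizontal nor vertical meets $A\times B$ in dimension at most $\max\{\hdim(A\times B)-1,0\}$. P.~Shmerkin \cite{Shm19} and M.~Wu \cite{Wu19} settled the conjecture independently, and T.~Austin \cite{Aus22} found a shorter ergodic proof. All three arguments rely on the unique ergodicity of a circle rotation, which is available for self-similar sets when each system has a single contraction ratio.

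Shmerkin and S.~Usuki recently treated systems with several ratios. Our purpose is to give an elementary proof of their main theorem, \cite[Theorem 1.1]{SU26}. For an iterated function system (IFS) $\Phi$ with ratios $\lambda_i\in(0,1)$ and a probability vector $p$, define $\tau_{\Phi,p}(q)$ by $\sum_i p_i^q\lambda_i^{-\tau_{\Phi,p}(q)}=1$. We write $S_t(x)=tx$. The $L^q$ dimension $D_q$ is recalled in \S\ref{S:notation}.

\begin{thm}[Shmerkin--Usuki]\label{thm:main}
Let $\Phi=\{\varphi_i(x)=\lambda_ix+a_i\}_{i\in\I}$ and $\Psi=\{\psi_j(x)=\lambda'_jx+a'_j\}_{j\in\J}$ be IFSs on $\R$ with the open set condition. Suppose that for some $K\in\N$, $c_0>0$ and infinitely many $N$,
\begin{equation}\label{eq:diophantine}
\Big|\sum_{i\in\I}n_i\log\lambda_i-\sum_{j\in\J}m_j\log\lambda'_j\Big|\ge c_0N^{-K}
\end{equation}
whenever the integers $0\le n_i,m_j\le N$ are not all zero. Let $\mu,\nu$ be the self-similar measures of $\Phi,\Psi$ with probability vectors $p,p'$, and let $A,B$ be their supports. Then, for every $q\in(1,\infty)$ and $t\in\R\setminus\{0\}$,
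\begin{equation}\label{eq:main-Lq}
D_q(\mu*S_t\nu)=\min\left\{\frac{\tau_{\Phi,p}(q)+\tau_{\Psi,p'}(q)}{q-1},1\right\}.
\end{equation}
Moreover, every line $\ell$ that is neither horizontal nor vertical satisfies
\begin{equation}\label{eq:main-slice}
\ubdim\bigl((A\times B)\cap\ell\bigr)\le\max\{\hdim(A\times B)-1,0\}.
\end{equation}
\end{thm}

\begin{rem}
For \eqref{eq:main-Lq} we need the open set condition only through the separation property \eqref{eq:separation} below. This property also follows from the strong exponential separation assumed in \cite[Theorem 7.1]{SU26}, so our proof covers that version too.
\end{rem}

With a few more lines we obtain the planar companion, \cite[Theorem 1.5]{SU26}.

\begin{thm}[Shmerkin--Usuki]\label{thm:planar}
Let $\Phi=\{\varphi_i(x)=\lambda_iO_ix+a_i\}_{i\in\I}$ be an IFS on $\R^2$ with the open set condition, where $O_i$ is the rotation by $2\pi\vartheta_i$. Suppose that for some $K\in\N$, $c_0>0$ and infinitely many $N$, we have $\|\sum_in_i\vartheta_i\|_{\R/\Z}\ge c_0N^{-K}$ whenever the integers $0\le n_i\le N$ are not all zero. Let $\mu$ be the self-similar measure with probability vector $p$, and let $A=\supp\mu$. Then, for every $q\in(1,\infty)$ and every orthogonal projection $\Pi$ onto a line,
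\[
D_q(\mu)=\min\left\{\frac{\tau_{\Phi,p}(q)}{q-1},2\right\},\qquad
D_q(\Pi\mu)=\min\left\{\frac{\tau_{\Phi,p}(q)}{q-1},1\right\}.
\]
Moreover, $\ubdim(A\cap\ell)\le\max\{\hdim(A)-1,0\}$ for every line $\ell$.
\end{thm}

\subsection{Flattening without an inverse theorem}

The difficult step in \cite{Shm19,CS24,SU26} is \emph{$L^q$ flattening}: if a family of self-similar type has $L^q$ dimension less than one, then convolving with a measure of positive dimension improves its $L^q$ bound by a power of the scale. In each of these papers, flattening is deduced from an inverse theorem. The inverse theorem of \cite{Shm19} is built on the asymmetric Balog--Szemer\'edi--Gowers theorem and on Bourgain's description of sets with small doubling. The one quoted in \cite{SU26} is from \cite{Shm25}, where Hochman's theorem on the entropy of convolution powers takes the place of Bourgain's result.

Our contribution is a direct proof of flattening on the line, given in full in Section \ref{sec:flattening}. It replaces the inverse theorem, the results behind it, and the pruning of uniform subsets needed to apply it. We also do without the Markov kernels and the Schnirelmann density argument of \cite{SU26}. The proof of \eqref{eq:main-Lq} quotes no outside result, and the slicing bounds add only two textbook facts about Hausdorff dimension. We do not address the general theory of Markov-driven measures, and we do not weaken the Diophantine condition.

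Several ideas are taken from earlier work. Playing flattening against separation is the strategy of Hochman \cite{Hoc14} and Shmerkin \cite{Shm19}. The worst case spectrum, the grouping of words by letter counts, and the combination of transversality with the Diophantine condition are from \cite{SU26}; our Sections \ref{sec:families} and \ref{sec:diophantine} are a shortened form of that part of their argument. Step 1 in \S\ref{S:proof-discrete} iterates a local $L^q$ bound over scales, as is done in \cite{CS24,SU26}.

The closest precedent we know for Section \ref{sec:flattening} is the elementary bound of Cladek and Tao \cite{CT21} for the additive energy of Ahlfors regular measures on the line. They also discard an exceptional set of pairs and then show that each sum has few representations. Their argument uses gaps in the support, which our measures need not have. The use of approximate invariance along a progression appears in Dyatlov and Zahl \cite{DZ16}, and the accumulation of small gains over the vertices of a tree in Dyatlov and Jin \cite{DJ18}. The recent proofs of the exact overlaps conjecture \cite{KK26,Ope26} concern Hausdorff rather than $L^q$ dimension, and are not used here.

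\subsection{Overview of the proofs}

Let $\theta,f$ be probability vectors on $\Z$ and let $q'=q/(q-1)$. By duality,
\[
\|\theta*f\|_q=\sum_t\theta(t)\sum_yf(y)g(y+t)
\]
for some $g\ge0$ with $\|g\|_{q'}=1$. We apply H\"older's inequality to the inner sum one scale at a time. On an interval $I$ we gain a constant factor, unless the distribution of $g^{q'}$ on $I+t$ nearly matches that of $f^q$ on $I$. If two different shifts $t,t'$ both match, then $g^{q'}$ is nearly monotone along progressions with step $t'-t$. This makes it spread out, or \emph{flat}, at the scale $|t'-t|$. Points with many flat scales contribute little, because $f$ has dimension less than one. At every other point only a few shifts can match at most scales, and these carry little $\theta$-mass. This proves flattening.

It follows that, if the dimension is smaller than predicted, then $\mu*S_u\nu$ beats the worst case bound whenever its cylinders are separated. Transversality confines the other parameters $u$ to a few short intervals. As one zooms in, $u$ moves along an orbit which, by \eqref{eq:diophantine}, visits each of these intervals at most once in a long stretch of time. So every parameter beats the worst case bound, which is absurd.

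\section{Admissible families of measures}\label{sec:families}

\subsection{Notation}\label{S:notation}

Fix $q\in(1,\infty)$ and put $q'=q/(q-1)$. The constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $q$, on the family of measures under study, and on any subscripts. Measures are finite and compactly supported. Intervals have the form $[x,x')$ unless we say otherwise, and $3I$ is the union of $I$ and its two adjacent translates.

For $r>0$, let $\D_r=\{[kr,(k+1)r):k\in\Z\}$. We set
\[
\|\rho\|_{q,r}=\Big(\sum_{I\in\D_r}\rho(I)^q\Big)^{1/q},\qquad
D_q(\rho)=\lim_{r\to0}\frac{\log\|\rho\|_{q,r}^q}{(q-1)\log r},
\]
when the limit exists; in the plane one uses squares. The quantity $\|\cdot\|_{q,r}$ obeys the triangle inequality, and $\|S_\lambda\rho\|_{q,\lambda r}=\|\rho\|_{q,r}$ for $\lambda>0$. The inequalities $\sum x_i^q\le(\sum x_i)^q\le n^{q-1}\sum x_i^q$, for $x_1,\dots,x_n\ge0$, give two more facts.
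\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} If $\rho'$ is obtained from a translate of $\rho$ by moving mass through distances $O(r)$, and $r'\sim r$, then $\|\rho'\|_{q,r'}\sim\|\rho\|_{q,r}$.
\item\label{N2} We have $\sum_k\|\rho_k\|_{q,r}^q\le\|\sum_k\rho_k\|_{q,r}^q$. The two sides are comparable if each $I\in\D_r$ is charged by $O(1)$ of the measures $\rho_k$.
\end{enumerate}

For a word $\bi=i_1\cdots i_n$, let $\varphi_\bi$ be the corresponding composition, and let $\lambda_\bi,p_\bi$ be the corresponding products. Maps of weight zero can be deleted without affecting either theorem, so all weights are assumed positive. For $0<r<1$, let $\I(r)$ be the set of words with $\lambda_\bi\le r$ such that no proper prefix has this property. Every infinite word has exactly one prefix in $\I(r)$. Hence $\sum_{\bi\in\I(r)}p_\bi^q\lambda_\bi^{-\tau_{\Phi,p}(q)}=1$, and
\begin{equation}\label{eq:stopping}
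\mu=\sum_{\bi\in\I(r)}p_\bi\,\varphi_\bi\mu,\qquad \sum_{\bi\in\I(r)}p_\bi^q\sim r^{\tau_{\Phi,p}(q)}.
\end{equation}
The sets $\J(r)$ are defined from $\Psi$ in the same way.

The open set condition provides $c>0$ such that
\begin{equation}\label{eq:separation}
|\varphi_\bi(0)-\varphi_{\bi'}(0)|\ge c^n\quad\text{if $\bi\ne\bi'$ have length $n$ and are permutations of each other.}
\end{equation}
Indeed, the two maps have the same linear part. They therefore send the open set to two disjoint translates of a set containing a ball of radius $\gtrsim\lambda_\bi$. This also applies to the planar systems of Theorem \ref{thm:planar}, since rotations commute.

\subsection{The convolution family}

The next definition lists everything we use about the measures $\mu*S_u\nu$.

\begin{dfn}\label{dfn:admissible}
Let $U\subset\R$. A family $(\eta_u)_{u\in U}$ of probability measures on $[-\frac14,\frac14]$ is \emph{admissible with exponent $\tau$} if there are constants $\kappa\in(0,1)$ and $K,L\ge1$ and, for all $u\in U$ and $0<r<\kappa$, finite decompositions
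\begin{equation}\label{eq:decomposition}
\eta_u=\sum_{w\in\W(u,r)}p_w\zeta_w,\qquad \zeta_w=\delta_{x_w}*S_{\lambda_w}\eta_{u_w},
\end{equation}
with $p_w>0$, $x_w\in\R$, $\kappa r\le\lambda_w\le r$ and $u_w\in U$, such that the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\sum_wp_w^q\sim r^\tau$, uniformly in $u$.
\item\label{A2} The set $\W(u,r)$ is partitioned into at most $r^{-o(1)}$ classes, called \emph{types}, uniformly in $u$. Both $\lambda_w$ and $u_w$ are constant on each type.
\item\label{A3} For $R\ge L$, let $E_{r,R}$ be the set of $u$ such that $|x_w-x_{w'}|<r^R$ for two distinct $w,w'\in\W(u,r)$ of the same type. Then $E_{r,R}$ is covered by at most $r^{-L}$ intervals of length $r^{R-L}$.
\item\label{A4} Call $v_0,\dots,v_{k-1}\in U$ an \emph{$r$-orbit} if each $v_{j+1}$ equals $u_w$ for some $w\in\W(v_j,r)$. For infinitely many $N$, every $r$-orbit with $Lk\log(1/r)\le N$ satisfies $|v_i-v_j|\ge N^{-K}$ for all $i\ne j$.
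\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:convolution-admissible}
In the setting of Theorem \ref{thm:main}, let $\kappa$ be the least of the ratios $\lambda_i,\lambda'_j$, and assume that $A,B\subset[0,\kappa/8]$. Then the family $\eta_u=\mu*S_u\nu$, $u\in U=[\kappa,1/\kappa]$, is admissible with exponent $\tau_{\Phi,p}(q)+\tau_{\Psi,p'}(q)$.
\end{lem}

\begin{proof}
Take $\W(u,r)=\I(r)\times\J(r/u)$, and for $w=(\bi,\bj)$ put
\[
p_w=p_\bi p'_\bj,\qquad x_w=\varphi_\bi(0)+u\psi_\bj(0),\qquad \lambda_w=\lambda_\bi,\qquad u_w=u\lambda'_\bj/\lambda_\bi.
\]
Both $\lambda_\bi$ and $u\lambda'_\bj$ lie in $(\kappa r,r]$, so $u_w\in U$. Now \eqref{eq:decomposition} and \ref{A1} follow from \eqref{eq:stopping}. The words involved are nonempty and have length $O(\log(1/r))$. Let the type of $w$ record how often each letter occurs in $\bi$ and in $\bj$. Then \ref{A2} holds.

For distinct $w=(\bi,\bj)$ and $w'=(\bi',\bj')$ of the same type,
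\[
x_w-x_{w'}=d_1+ud_2,\qquad d_1=\varphi_\bi(0)-\varphi_{\bi'}(0),\quad d_2=\psi_\bj(0)-\psi_{\bj'}(0).
\]
If $L$ is large, then at most $r^{-L}$ pairs $(d_1,d_2)$ arise as $u$ ranges over $U$. By \eqref{eq:separation}, they differ from $(0,0)$, and their nonzero entries have modulus at least $2r^L$. So $|d_1+ud_2|<r^R\le r^L$ forces $d_2\ne0$, and confines $u$ to an interval of length $r^{R-L}$. This is \ref{A3}.

Finally, if $v,v'$ are an earlier and a later term of an $r$-orbit of length $k$, then $\log v-\log v'=\sum_in_i\log\lambda_i-\sum_jm_j\log\lambda'_j$, where $n_i,m_j$ count the letters used in between. These counts are not all zero, and they are at most $Lk\log(1/r)$ if $L$ is large. Since $\log$ is Lipschitz on $U$, condition \eqref{eq:diophantine} gives \ref{A4}, with $K+1$ in place of $K$.
\end{proof}

\subsection{The worst case exponent}

Until the end of Section \ref{sec:diophantine} we fix an admissible family. Define
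\[
\omega(r)=\sup_{u\in U}\|\eta_u\|_{q,r},\qquad s=\liminf_{r\to0}\frac{\log\omega(r)}{\log r}.
\]
Thus $\omega(r)\lesssim_ar^a$ for every $a<s$ and $0<r\le1$. The number $qs$ corresponds to the worst case spectrum of \cite[\S4.1]{SU26}.

Each $\zeta_w$ is supported within $r/4$ of $x_w$, so \ref{N1} gives
\begin{equation}\label{eq:atomic}
\|\eta_u\|_{q,r}\sim\Big\|\sum_{w\in\W(u,r)}p_w\delta_{x_w}\Big\|_{q,r}.
\end{equation}
By \ref{N2} and \ref{A1}, the right-hand side is $\gtrsim r^{\tau/q}$. Since $\eta_u$ charges $O(1/r)$ intervals of $\D_r$, H\"older's inequality shows that the left-hand side is $\gtrsim r^{1/q'}$. Hence
\begin{equation}\label{eq:trivial}
\|\eta_u\|_{q,r}\gtrsim r^{\min\{\tau/q,\,1/q'\}}.
\end{equation}

\begin{lem}\label{lem:submultiplicative}
There is $C\ge1$ such that, for all $u\in U$, $0<r<\kappa$ and $0<r'\le1$,
\begin{equation}\label{eq:submultiplicative}
\|\eta_u\|_{q,rr'}\le C\|\eta_u\|_{q,r}\max_{w\in\W(u,r)}\|\eta_{u_w}\|_{q,r'}.
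\end{equation}
Consequently, $\omega(r)\ge C^{-1}r^s$ for $0<r<\kappa$.
\end{lem}

\begin{proof}
For $I\in\D_r$, let $\rho_I=\sum_{x_w\in I}p_w\zeta_w$. This measure is supported in $3I$. By the triangle inequality and \ref{N1},
\[
\|\rho_I\|_{q,rr'}\lesssim\Big(\sum_{x_w\in I}p_w\Big)\max_w\|\eta_{u_w}\|_{q,r'}.
\]
Summing $q$-th powers and using \ref{N2} and \eqref{eq:atomic}, we get \eqref{eq:submultiplicative}. It follows that $\omega(r^n)\le(C\omega(r))^n$ for all $n$. By \ref{N1}, $s$ can be computed along the scales $r^n$, and so $r^s\le C\omega(r)$.
\end{proof}

\begin{lem}\label{lem:local}
Let $a<s$, and let the integer $M\ge2$ be large in terms of $a$. Let $\eta=\eta_u$ for some $u\in U$. If an interval $I$ with $|I|\le1$ is cut into $M$ equal intervals $J$, then
\begin{equation}\label{eq:local}
\Big(\sum_J\eta(3J)^q\Big)^{1/q}\le M^{-a}\eta(3I).
\end{equation}
\end{lem}

\begin{proof}
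Use \eqref{eq:decomposition} with $r=\kappa|I|/2$. A piece $\zeta_w$ that charges some $3J$ is supported in $3I$, so these pieces have total weight at most $\eta(3I)$. By \ref{N1}, each piece satisfies $(\sum_J\zeta_w(3J)^q)^{1/q}\lesssim\omega(1/M)$, with a constant independent of $M$. Since $\omega(1/M)=o(M^{-a})$, the triangle inequality finishes the proof.
\end{proof}

\section{A direct proof of \texorpdfstring{$L^q$}{Lq} flattening}\label{sec:flattening}

\subsection{A convolution inequality on the integers}

We regard nonnegative functions on $\Z$ as atomic measures on $\R$, and write $\|\cdot\|_q$ for the norm of $\ell^q(\Z)$. The following inequality is the core of the paper.

\begin{prop}\label{prop:discrete}
Let $m\in\N$, and let the integer $M$ be large in terms of $m$. There is $\e=\e(q,m,M)>0$ with the following property. Let $n\in\N$, $N=M^{mn}$ and $a\le1/q'$. Let $\theta,f$ be finitely supported probability vectors on $\Z$. Assume that $f$ is supported in $[0,N)$, and that \eqref{eq:local} holds with $\eta=f$ for every interval $I$ with integer endpoints and $|I|\in\{M,M^2,\dots,N\}$. Then
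\begin{equation}\label{eq:discrete}
\|\theta*f\|_q\le 3\cdot75^{mn}N^{-a-(1/q'-a)/m^2}+N^{-\e}\|f\|_q+N^{6/m}\|\theta\|_q\|f\|_q.
\end{equation}
\end{prop}

The proof uses two grids, with bases $M$ and $b=M^m$. An \emph{$M$-adic interval} is one of the form $[kM^j,(k+1)M^j)$, with $k\in\Z$ and $j\ge0$. If $j\ge1$, its \emph{children} are its $M$-adic subintervals of length $M^{j-1}$. The same terms are used in base $b$.

\subsection{Flat intervals and matched shifts}

Let $\alpha,\beta$ be finite measures on $\Z$.

\begin{dfn}\label{dfn:flat}
An $M$-adic interval $J$, with $M$-adic parent $\widehat J$, is \emph{flat} if
\[
\beta(3J)\le24M^{-1}\beta(3\widehat J).
\]
Let $I$ be a $b$-adic interval with $|I|\ge b$, and let $t\in\Z$. The pair $(I,t)$ is \emph{matched} if $\alpha(I)>0$, $\beta(I+t)>0$ and
\[
\left|\frac{\alpha(E)}{\alpha(I)}-\frac{\beta(E+t)}{\beta(I+t)}\right|\le\frac1{2bM^2}
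\]
for every union $E$ of $b$-adic children of $I$.
\end{dfn}

Where there are no flat intervals, there are few matched shifts.

\begin{lem}\label{lem:few-matches}
Let $M$ be large in terms of $m$. Let $z\in\Z$, and let $I$ be a $b$-adic interval of length $b\Delta$, with $\Delta\ge1$. Suppose that no $M$-adic interval $J\ni z$ with $\Delta\le|J|<b\Delta$ is flat. Then the set
\[
Y=\{y\in I\cap\Z:(I,z-y)\text{ is matched}\}
\]
meets at most $M^4/2$ of the $b$ children of $I$.
\end{lem}

\begin{proof}
Write $D(y)$ for the distance from $y$ to the nearer endpoint of $I$. We claim that no two points $y,y'\in Y$ satisfy
\begin{equation}\label{eq:forbidden}
M\Delta\le|y-y'|\le M^{-2}\min\{D(y),D(y')\}.
\end{equation}

Suppose otherwise. Put $d=y-y'$ and $W=I+z-y$, so that $W+d=I+z-y'$. After exchanging $y$ and $y'$ if necessary, $\beta(W+d)\ge\beta(W)$. Let $J\ni z$ be the $M$-adic interval with $|d|\le|J|<M|d|$. By \eqref{eq:forbidden}, we have $\Delta\le|J|$ and $M|J|<D(y)<b\Delta$. Let $J^*\ni z$ be the $M$-adic interval of length $b\Delta$. Then $W\subset3J^*$, because $z\in W$. We reach $J^*$ from $J$ in at most $m$ steps, each from a non-flat interval to its parent, and therefore
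\[
\beta(W)\le\beta(3J^*)\le b\,\beta(3J).
\]
Cut $W$ into $b$ cells of length $\Delta$, and let $E$ be any union of cells. Both pairs are matched, so $\beta(E+d)/\beta(W+d)\ge\beta(E)/\beta(W)-1/(bM^2)$. Multiplying by $\beta(W)\le\beta(W+d)$, we obtain
\begin{equation}\label{eq:monotone}
\beta(E+d)\ge\beta(E)-M^{-2}\beta(3J).
\end{equation}

We iterate this inequality. Let $P=M|J|/(2|d|)$, and note that $P\le M^2/2$ and $P\Delta\le|J|/2$. For integers $0\le i\le P$, let $V_i$ be the closed interval with center $z+id$ and radius $2|J|+i\Delta\le\frac52|J|$. Every point of $V_i$ is within $\frac{M+5}2|J|<M|J|$ of $z$, so $V_i\subset W\cap3\widehat J$. If $i+1\le P$ and $E$ is the union of the cells meeting $V_i$, then $V_i\subset E$ and $E+d\subset V_{i+1}$. Since $V_0\supset3J$, it follows from \eqref{eq:monotone} that
\[
\beta(V_i)\ge(1-iM^{-2})\beta(3J)\ge\tfrac12\beta(3J).
\]
There are more than $P$ intervals $V_i$, and a point lies in at most $5|J|/|d|+1\le12P/M$ of them. Hence $\beta(3\widehat J)\ge\frac M{24}\beta(3J)$. So $J$ is flat, and this contradiction proves the claim.

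It remains to count. The points with $D(y)<\Delta$ lie in two children of $I$. The others lie in at most $\log_2b$ sets of the form $\{y\in I:2^j\Delta\le D(y)<2^{j+1}\Delta\}$. Each such set splits into $2M^2$ parts of diameter at most $2^j\Delta/M^2$. By the claim, the points of $Y$ in one part are less than $M\Delta$ apart, so they meet at most $M+1$ children. In total, $Y$ meets at most $2+2M^2(M+1)m\log_2M$ children, which is at most $M^4/2$ for large $M$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:discrete}}\label{S:proof-discrete}

Let $h=\theta*f$ and $g=(h/\|h\|_q)^{q-1}$. Then $\|g\|_{q'}=1$ and
\begin{equation}\label{eq:duality}
\|h\|_q=\sum_zh(z)g(z)=\sum_{z\in\Z}\ \sum_{0\le y<N}\theta(z-y)f(y)g(z).
\end{equation}
Apply Definition \ref{dfn:flat} with $\alpha=f^q$ and $\beta=g^{q'}$. Recall that $N=b^n$, and set
\begin{align*}
F(z)&=\#\{\text{$M$-adic }J\ni z:\ |J|<N,\ J\text{ is flat}\},\\
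X(y,t)&=\#\{\text{$b$-adic }I\ni y:\ b\le|I|\le N,\ (I,t)\text{ is not matched}\}.
\end{align*}
We divide the terms of \eqref{eq:duality} into three groups, which give the three terms of \eqref{eq:discrete}.

\medskip
\noindent\emph{Step 1: the terms with $F(z)\ge n/m$.}
The vector $h$ is an average of integer translates of $f$. By the triangle inequality, it satisfies \eqref{eq:local} on the same intervals as $f$. For an $M$-adic interval $I$, let
\[
G(I)=h(3I)\,\beta(3I)^{1/q'}.
\]
Suppose that $M\le|I|\le N$, and let $J$ run over the $M$-adic children of $I$. The intervals $3J$ lie in $3I$ and cover each point at most three times. H\"older's inequality and \eqref{eq:local} give the first of the following bounds, and the definition of flatness gives the second:
\[
\sum_JG(J)\le3M^{-a}G(I),\qquad \sum_{J\text{ flat}}G(J)\le72M^{-1/q'}G(I).
\]
With $\Lambda=M^{1/q'-a}\ge1$, we thus have
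\[
\sum_{J\text{ not flat}}G(J)+\Lambda\sum_{J\text{ flat}}G(J)\le75M^{-a}G(I).
\]
Iterate this from length $N$ down to length $1$. Since $G([z,z+1))\ge h(z)g(z)$ and $\sum_{|I|=N}G(I)\le3$, we get
\[
\sum_z\Lambda^{F(z)}h(z)g(z)\le3\cdot75^{mn}N^{-a}.
\]
If $F(z)\ge n/m$, then $\Lambda^{F(z)}\ge N^{(1/q'-a)/m^2}$. So these $z$ contribute at most the first term of \eqref{eq:discrete}.

\medskip
\noindent\emph{Step 2: the terms with $X(y,z-y)\ge n/m$.}
Fix $t\in\Z$. For a $b$-adic interval $I$, let
\[
H(I)=\alpha(I)^{1/q}\beta(I+t)^{1/q'}.
\]
By H\"older's inequality, $\sum_JH(J)\le H(I)$, where $J$ now runs over the $b$-adic children of $I$. Moreover, there is $c=c(q,m,M)\in(0,1)$ such that
\[
\sum_JH(J)\le c\,H(I)\quad\text{if $(I,t)$ is not matched.}
\]
This is trivial if $H(I)=0$. Otherwise $\sum_JH(J)/H(I)=\sum_{i=1}^bx_i^{1/q}(x'_i)^{1/q'}$ for two probability vectors with $\|x-x'\|_1\ge1/(2bM^2)$. Such pairs $(x,x')$ form a compact set, on which the sum is continuous. The sum is less than $1$ there, because equality in H\"older's inequality requires $x=x'$. This gives $c$.

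Iterating from $[0,N)$ down to length $1$, we obtain
\[
\sum_{0\le y<N}c^{-X(y,t)}f(y)g(y+t)\le H([0,N))\le\|f\|_q.
\]
Multiply by $\theta(t)$ and sum over $t$. The terms of \eqref{eq:duality} with $X(y,z-y)\ge n/m$ contribute at most $c^{n/m}\|f\|_q=N^{-\e}\|f\|_q$, where $\e>0$ is defined by $c^{1/m}=b^{-\e}$.

\medskip
\noindent\emph{Step 3: the remaining terms.}
Fix $z$ with $F(z)<n/m$, and let
\[
Y_z=\{y\in[0,N)\cap\Z:X(y,z-y)<n/m\}.
\]
For $y\in Y_z$, call a position $j\in\{0,\dots,n-1\}$ \emph{free} if some $M$-adic $J\ni z$ with $b^j\le|J|<b^{j+1}$ is flat, or if $(I,z-y)$ is not matched, where $I\ni y$ is the $b$-adic interval of length $b^{j+1}$. At most $2n/m$ positions are free.

To specify $y$, first choose its set of free positions, in at most $2^n$ ways. Then choose its digits in base $b$, starting with the most significant. There are at most $b$ choices at a free position. At any other position $j$, the earlier digits determine $I$, and Lemma \ref{lem:few-matches} with $\Delta=b^j$ leaves at most $M^4/2$ choices. Therefore
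\[
\#Y_z\le2^n\,b^{2n/m}\,(M^4/2)^n=M^{6n}=N^{6/m}.
\]
By H\"older's inequality in $z$, the remaining terms add up to at most
\[
N^{6/m}\sum_zg(z)\Big(\sum_y\theta(z-y)^qf(y)^q\Big)^{1/q}\le N^{6/m}\|\theta\|_q\|f\|_q.
\]
This completes the proof of Proposition \ref{prop:discrete}.\qed

\subsection{Flattening for admissible families}

The next statement plays the role of \cite[Theorem 5.3]{SU26}.

\begin{thm}\label{thm:flattening}
Suppose that $s<1/q'$. For every $\sigma>0$ there is $\e>0$ such that
\[
\|\theta*\eta_u\|_{q,r}\lesssim_\sigma r^s\bigl(r^{\e}\|\theta\|_{q,1}+r^{-\sigma}\|\theta\|_{q,r}\bigr)
\]
for all $u\in U$, all $0<r\le1$ and all measures $\theta$ on $\R$.
\end{thm}

\begin{proof}
Split $\theta$ along $\D_1$ and use \ref{N2}. We see that it is enough to prove the bound with the total mass of $\theta$ in place of $\|\theta\|_{q,1}$. By homogeneity, we may take this mass to be $1$.

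Choose an integer $m\ge12/\sigma$. Since $s<1/q'$, there is $a<s$ such that
\[
2\e_1:=a+(1/q'-a)/m^2-s>0.
\]
Next choose $M$ large enough for Lemma \ref{lem:local} and Proposition \ref{prop:discrete}, and such that $M^{\e_1}\ge75$. Let $\e_2$ be the exponent given by the proposition.

By \ref{N1}, we may assume that $r=1/N$ with $N=M^{mn}$, and we may replace $\eta_u$ by a translate $\eta$ supported in $[0,1)$. Put $f(k)=\eta([kr,(k+1)r))$, and define $\bar\theta$ from $\theta$ in the same way. By Lemma \ref{lem:local}, the proposition applies to $\bar\theta$ and $f$. Together with \ref{N1}, it gives
\[
\|\theta*\eta\|_{q,r}\sim\|\bar\theta*f\|_q\le3r^{s+\e_1}+\bigl(r^{\e_2}+r^{-\sigma/2}\|\theta\|_{q,r}\bigr)\|f\|_q.
\]
Finally, $\|f\|_q\lesssim\omega(r)\lesssim_\sigma r^{s-\min\{\e_2,\sigma\}/2}$ by the definition of $s$. The theorem follows, with $\e=\min\{\e_1,\e_2/2\}$.
\end{proof}

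\section{The \texorpdfstring{$L^q$}{Lq} dimension of admissible families}\label{sec:diophantine}

\begin{thm}\label{thm:admissible}
If $(\eta_u)_{u\in U}$ is admissible with exponent $\tau$, then
\[
\|\eta_u\|_{q,r}^q=r^{\min\{\tau,\,q-1\}+o(1)}\quad\text{as }r\to0,
\]
uniformly in $u$. In particular, $D_q(\eta_u)=\min\{\tau/(q-1),1\}$ for all $u\in U$.
\end{thm}

\begin{proof}
In view of \eqref{eq:trivial}, we only need to rule out $s<\min\{\tau/q,1/q'\}$. Assume that this inequality holds, and put $R=2KL+L+1$.

We first find $\gamma>0$ such that, for all small $r$,
\begin{equation}\label{eq:gain}
\|\eta_u\|_{q,r^R}\le r^{R(s+\gamma)}\qquad\text{for all }u\in U\setminus E_{r,R}.
\end{equation}
Let $\sigma=(\tau/q-s)/(2R-2)$, let $\e$ be given by Theorem \ref{thm:flattening}, and write $r_1=r^{R-1}$. Grouping \eqref{eq:decomposition} by types $T$, we have
\[
\eta_u=\sum_T\theta_T*S_{\lambda_T}\eta_{u_T},\qquad \theta_T=\sum_{w\in T}p_w\delta_{x_w}.
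\]
By \eqref{eq:atomic}, $\|\theta_T\|_{q,r}\lesssim\omega(r)\lesssim r^sr_1^{-\e/2}$. If $u\notin E_{r,R}$, then the points $x_w$, $w\in T$, lie in distinct intervals of $\D_{r^R}$. So \ref{A1} gives $\|\theta_T\|_{q,r^R}\lesssim r^{\tau/q}=r^sr_1^{2\sigma}$. Rescale by $\lambda_T\sim r$ and apply Theorem \ref{thm:flattening} at scale $r_1$:
\[
\|\theta_T*S_{\lambda_T}\eta_{u_T}\|_{q,r^R}
\lesssim r_1^s\bigl(r_1^\e\|\theta_T\|_{q,r}+r_1^{-\sigma}\|\theta_T\|_{q,r^R}\bigr)
\lesssim r^{Rs}\bigl(r_1^{\e/2}+r_1^\sigma\bigr).
\]
Summing over the $r^{-o(1)}$ types proves \eqref{eq:gain}.

Now take a large $N$ as in \ref{A4}, and set
\[
r=N^{-1/(2L)},\qquad \varrho=r^R,\qquad k=2\lceil\sqrt N\rceil.
\]
Let $v_0\in U$ be arbitrary. Repeated use of \eqref{eq:submultiplicative} produces a $\varrho$-orbit $v_0,\dots,v_{k-1}$ with
\[
\|\eta_{v_0}\|_{q,\varrho^k}\le C^k\prod_{j=0}^{k-1}\|\eta_{v_j}\|_{q,\varrho}.
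\]
Since $Lk\log(1/\varrho)=O(\sqrt N\log N)$, which is at most $N$ for large $N$, the points $v_j$ are $N^{-K}$-separated. By \ref{A3}, the set $E_{r,R}$ is covered by at most $\sqrt N\le k/2$ intervals of length $r^{R-L}<N^{-K}$, and each of these contains at most one $v_j$. So by \eqref{eq:gain}, at least $k/2$ of the factors are at most $\varrho^{s+\gamma}$. For large $N$, every factor is at most $\omega(\varrho)\le\varrho^{s-\gamma/2}$. Taking the supremum over $v_0$, we conclude that
\[
\omega(\varrho^k)\le\bigl(C\varrho^{\gamma/4}\bigr)^k\varrho^{ks}.
\]
For large $N$ this contradicts the bound $\omega(\varrho^k)\ge C^{-1}\varrho^{ks}$ of Lemma \ref{lem:submultiplicative}.
\end{proof}

\section{Convolutions and intersections: proof of Theorem \ref{thm:main}}\label{sec:main}

The measure $S_t\nu$ is self-similar for a conjugate of $\Psi$, which has the same ratios and satisfies the open set condition. So it is enough to treat $t=1$ and lines $\ell=\{(x,y):x+y=x_0\}$. After translating $A$ and $B$ and scaling them by a common factor, we may assume that $A,B\subset[0,\kappa/8]$. Then \eqref{eq:main-Lq} follows from Lemma \ref{lem:convolution-admissible} and Theorem \ref{thm:admissible}, with $u=1$.

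We pass to slices as in \cite[Lemmas 1.7--1.8]{Shm19}. We use two classical facts \cite[Chapters 7 and 9]{Fal14}: under the open set condition $\sum_i\lambda_i^{\hdim A}=1$, and for Borel sets $\hdim(A\times B)\ge\hdim A+\hdim B$. Choose the weights $p_i=\lambda_i^{\hdim A}$ and $p'_j=(\lambda'_j)^{\hdim B}$, and put $D=\hdim A+\hdim B$. Then $\tau=(q-1)D$, and $p_w\sim r^D$ for $w\in\W(1,r)$.

The sets $\varphi_\bi(A)\times\psi_\bj(B)$, with $w=(\bi,\bj)\in\W(1,r)$, have diameter $O(r)$ and cover $A\times B$. Suppose that $n(r)$ of them meet $\ell$. The corresponding pieces $\zeta_w$ are supported in $[x_0-r,x_0+r]$, so Theorem \ref{thm:admissible} gives
\begin{equation}\label{eq:slice-count}
n(r)\,r^D\lesssim\eta_1([x_0-r,x_0+r])\lesssim\|\eta_1\|_{q,r}=r^{\min\{D,1\}/q'+o(1)}.
\end{equation}
Hence $\ubdim((A\times B)\cap\ell)\le D-\min\{D,1\}/q'$. As $q\to\infty$, the right-hand side tends to $\max\{D-1,0\}$, and \eqref{eq:main-slice} follows.\qed

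\section{Planar self-similar sets: proof of Theorem \ref{thm:planar}}

Rescale so that $A$ lies in the disc of radius $1/4$ about the origin. For $u\in U=[0,1)$, let $\pi_u(x)=\langle x,(\cos2\pi u,\sin2\pi u)\rangle$ and $\eta_u=\pi_u\mu$. We check that this family is admissible with exponent $\tau=\tau_{\Phi,p}(q)$.

Let $\kappa=\min_i\lambda_i$ and $\W(u,r)=\I(r)$. For $w=\bi=i_1\cdots i_n$, put
\[
p_w=p_\bi,\qquad x_w=\pi_u(\varphi_\bi(0)),\qquad \lambda_w=\lambda_\bi,\qquad u_w=u-\vartheta_{i_1}-\dots-\vartheta_{i_n}\bmod1.
\]
Then \eqref{eq:decomposition} and \ref{A1} follow from \eqref{eq:stopping}, and \ref{A2} holds with types given by letter counts. For distinct words of the same type, $x_w-x_{w'}=\pi_u(d)$, where $d=\varphi_\bi(0)-\varphi_{\bi'}(0)$. There are at most $r^{-O(1)}$ such vectors, and $|d|\ge r^{O(1)}$ by \eqref{eq:separation}. The set $\{u:|\pi_u(d)|<r^R\}$ is covered by $O(1)$ intervals of length $O(r^R/|d|)$, so \ref{A3} holds for large $L$. Two terms of an $r$-orbit of length $k$ differ modulo $1$ by $\sum_in_i\vartheta_i$, where the integers $0\le n_i\le Lk\log(1/r)$ are not all zero. So the Diophantine hypothesis gives \ref{A4}, with $K+1$ in place of $K$.

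Theorem \ref{thm:admissible} now yields the formula for $D_q(\Pi\mu)$. For a line $\ell=\pi_u^{-1}(x_0)$, take $D=\hdim A$ and $p_i=\lambda_i^D$, and let $n(r)$ count the sets $\varphi_\bi(A)$, $\bi\in\I(r)$, that meet $\ell$. Then \eqref{eq:slice-count} holds with $\eta_u$ in place of $\eta_1$, and the slicing bound follows as before.

Finally, fix a disc inside the open set of the open set condition. Its images under the maps $\varphi_\bi$, $\bi\in\I(r)$, are disjoint discs of radius $\sim r$, each within $O(r)$ of the corresponding set $\varphi_\bi(A)$. By comparing areas, a grid square $Q$ of side $r$ meets $O(1)$ of the sets $\varphi_\bi(A)$. Each of these sets meets $O(1)$ squares. Hence $\sum_Q\mu(Q)^q\sim\sum_{\bi\in\I(r)}p_\bi^q\sim r^\tau$, and $D_q(\mu)=\tau/(q-1)$. This number is at most $2$ by H\"older's inequality.\qed

\end{document}
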